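\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\tS}{\mathsf S}
\newcommand{\tL}{\mathsf L}
\newcommand{\tR}{\mathsf R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Vin}{V_{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

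\begin{document}

\title[Anomalous dissipation in arbitrary domains]{Anomalous dissipation for the forced 3D Navier--Stokes equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth solutions of the forced Navier--Stokes equations on $\R^3$ which are compactly supported in space and time and dissipate a fixed amount of energy as the viscosity tends to zero, while the forces stay bounded in $C^\alpha$ for every $\alpha<1$. This extends a theorem of Bru\`e and De Lellis from periodic flows independent of one coordinate to arbitrary domains, with no loss in the exponent. It follows that every smooth Euler flow can be made to dissipate anomalously, in any prescribed region, by a change of the force which is arbitrarily small in $C^\alpha$, $\alpha<1$. For $\alpha>1$ this is false.
\end{abstract}

\maketitle
\tableofcontents

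\section{Introduction}

Let $\Omega$ be the torus $\T^3$ or an open subset of $\R^3$. We are interested in the limit $\nu\to0$ of smooth solutions of
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\\
\dv u^\nu=0,
\end{cases}
\qquad\text{in }\Omega\times[0,T].
\end{equation}
When no energy crosses the boundary,
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_\Omega|u^\nu|^2=\int_\Omega f^\nu\cdot u^\nu-\nu\int_\Omega|\nabla u^\nu|^2 .
\]
The zeroth law of turbulence \cite{K41} predicts that the last term can survive in the limit:
\begin{equation}\label{eq:AD}
\liminf_{\nu\to0}\ \nu\int_0^T\!\!\int_\Omega|\nabla u^\nu|^2>0 .
\end{equation}
This is called anomalous dissipation. It says something about the nonlinearity only if the small scales are supplied neither by the initial data nor by the forces.

Bru\`e and De Lellis \cite{BDL} proved \eqref{eq:AD} on $\T^3$, along a sequence of viscosities, with a fixed smooth initial datum and with
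\begin{equation}\label{eq:force}
\sup_\nu\|f^\nu\|_{C([0,T];C^\alpha)}<\infty\qquad\text{for every }\alpha\in(0,1).
\end{equation}
Under these assumptions the linear Stokes system has no anomalous dissipation. Later constructions add uniform bounds on the velocity up to Onsager's exponent \cite{BCCDS,CP}, total dissipation and long time averages \cite{Che}, steady forces and dissipation spread in time \cite{JS1,JS2}, and other mixing geometries \cite{Li}.

All these examples are periodic and independent of one coordinate, say $x_3$. The component $u_3$ is then a passive scalar, and it is this scalar that dissipates. The symmetry cannot be removed by a cutoff. Since $u_3$ has size one and oscillates at the viscous scale, multiplying it by a function of $x_3$ leaves an error $u_3\partial_3u_3$ which is unbounded in every H\"older space. Bending the lines $x_3\mapsto(x_1,x_2,x_3)$ into circles produces a centrifugal term with the same defect. To our knowledge no example satisfying \eqref{eq:force} was known on $\R^3$, in a bounded domain, or near a flow without symmetry.

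Our first result shows that neither periodicity nor symmetry is needed.

\begin{theorem}\label{thm:1}
There are $\nu_0,c>0$ and, for every $\nu\in(0,\nu_0)$, vector fields $u^\nu,f^\nu\in C_c^\infty(B_1\times(0,1);\R^3)$ which solve \eqref{NS} with $p^\nu=0$ and have the following properties. The velocities are bounded in $L^\infty$ uniformly in $\nu$, the forces satisfy \eqref{eq:force}, and
\[
\nu\int_0^1\!\!\int_{B_1}|\nabla u^\nu|^2\ge c .
\]
\end{theorem}

After rescaling, these solutions fit in any domain and satisfy any of the usual homogeneous boundary conditions. In particular Theorem \ref{thm:1} contains \cite[Theorem 1.1]{BDL}, with zero initial datum and with all small viscosities in place of a sequence.

The solutions can also be inserted in an arbitrary smooth flow. This identifies the H\"older exponent at which the regular inviscid limit stops being stable under perturbations of the force. For $\alpha\in(1,2)$ we write $C^\alpha=C^{1,\alpha-1}$.

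\begin{theorem}\label{thm:2}
Let $(U,P)$ be a smooth solution of the Euler equations in $\Omega\times[0,T]$ with force $F$.
\begin{itemize}
\item[(i)] Let $\alpha\in(0,1)$, $\delta>0$, and let $O\subset\Omega\times(0,T)$ be open and nonempty. For all small $\nu$ there is a smooth solution $(u^\nu,P)$ of \eqref{NS} with force $f^\nu=F-\nu\Delta U+g^\nu$ such that $u^\nu-U$ and $g^\nu$ are supported in a fixed compact subset of $O$, the family $g^\nu$ satisfies \eqref{eq:force}, and
\[
\|g^\nu\|_{C([0,T];C^\alpha)}\le\delta,\qquad\liminf_{\nu\to0}\ \nu\int_O|\nabla u^\nu|^2>0 .
\]
\item[(ii)] Let $\alpha\in(1,2)$ and $\Omega=\T^3$. There are $\delta,C>0$ such that every smooth solution of \eqref{NS} with $u^\nu(\cdot,0)=U(\cdot,0)$ and $\|f^\nu-F\|_{C([0,T];C^\alpha)}\le\delta$ satisfies $\nu\int_0^T\!\int_{\T^3}|\nabla u^\nu|^2\le C\nu$.
\end{itemize}
\end{theorem}

Part (ii) is a consequence of classical theory and is proved in Appendix \ref{app}. We include it to show that the range in (i) is optimal, except possibly for the endpoint.

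Section \ref{sec:comments} discusses what remains open. Section \ref{sec:strategy} describes the construction and the earlier ideas it uses.

\section{Further comments}\label{sec:comments}

Every smooth divergence free field is an Euler flow for a suitable force. Hence Theorem \ref{thm:2}(i) applies to every smooth initial datum, including those that satisfy a no-slip condition. Repeating the solutions of Theorem \ref{thm:1} periodically in time gives \eqref{eq:AD} for long time averages on $\R^3$, with bounded velocities and with forces supported in a ball.

Theorem \ref{thm:2}(i) is a viscous counterpart of a result of Isett and Oh \cite{IO}, who perturb a smooth Euler flow in a given region to obtain a weak solution that does not conserve energy. A density theorem of a similar form, for forces that cause blow-up at fixed viscosity, is proved in \cite{CCN}.

As in \cite{BDL}, our forces depend on $\nu$. In one respect they are less well behaved: the forces of \cite{BDL} converge uniformly in time, whereas ours contain a spatially smooth term which is switched on over a vanishing time interval.

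\begin{question}
Can the forces in Theorem \ref{thm:1} be chosen equicontinuous in time, or independent of $\nu$?
\end{question}

\begin{question}
Does Theorem \ref{thm:2}(i) hold with the Lipschitz norm, or with the $W^{1,p}$ norms, in place of $C^\alpha$?
\end{question}

The statement one would most like to have is \eqref{eq:AD} on $\T^3$ for one smooth datum and one smooth force. We do not prove it, and we do not reach the $W^{1,p}$ bounds considered in \cite[Theorem 1.2]{BDL}. Theorem \ref{thm:2}(ii) is no obstruction to it, since it only concerns a neighbourhood of a regular Euler flow. Smooth Euler flows can form singularities \cite{ABC,Zhe}, but one would need a singularity which carries a fixed amount of energy to arbitrarily small scales.

\section{Strategy of the proof}\label{sec:strategy}

In Sections \ref{sec:strategy}--\ref{sec:AD} we write points of $\R^3$ as $(x,z)\in\R^2\times\R$ and velocities as $u=(v,\theta)$. The symbols $\nabla,\dv,\Delta_x$ refer to $x$, and $\Delta=\Delta_x+\partial_z^2$. If $\dv v+\partial_z\theta=0$, then $u$ solves \eqref{NS} with zero pressure and force
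\begin{equation}\label{eq:f}
f=(\partial_t+v\cdot\nabla+\theta\partial_z-\nu\Delta)(v,\theta).
\end{equation}
Suppose that $v$ has size $\lambda^{-1}$, and that $v$ and $\theta$ oscillate at frequency $\lambda\le\nu^{-1/2}$ in $x$ but vary slowly in $z$ and $t$. Then the horizontal part of $f$ is almost Lipschitz. So only the equation for $\theta$ has to be solved accurately. We reverse the usual roles: we prescribe $\theta$ and solve for $v$.

\subsection{A local clock}
We use a family of closed curves $\Gamma_\tau$ which fill a square at scale $5^{-\tau}$. It is a variant of the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}, on which \cite{BDL} is also based. Near $\Gamma_\tau$ we label the parallel curves by the area $\phi$ that they enclose, and we set
\[
\theta=V(\phi,z,t),\qquad\tau=\tau(z,t).
\]
The clock $\tau$ is large in the middle of the flow and zero at both ends. At the ends $\theta$ is a fixed smooth function, and the flow can be closed up by a smooth force. Using a space variable as the time of a mixing process goes back to \cite{Aiz}; see also \cite{JS1}.

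\subsection{The effect of viscosity}
Viscosity lowers the momentum flux $\theta^2$ by an amount which depends on $z$. An admissible force can balance this loss only if the loss is uniform in $x$ at every scale above the viscous one. We design the curves so that averages over tiles fluctuate as little as possible (Lemma \ref{lem:disc}). A flow along the curves, of size close to $5^{-\tau}$, then removes the fluctuations.

What remains is the average of the equation over the level curves of $\phi$. It is a hydrostatic equation for the profile $V$, with the effective diffusivity in area coordinates of Nakamura \cite{Nak}. Equations of this kind can be ill posed \cite{Ren}. However, we need only an approximate solution for a very short time, and this can be obtained by iteration. Finally, a fine corrugation of the level curves raises the effective diffusivity and produces the dissipation.

\section{A quasi-self-similar curve}\label{sec:curve}

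\subsection{Circuits of tiles}
Let $Q_0=[-1,1]^2$. A \emph{tile of level $j\ge0$} is a square in $Q_0$ of side $5^{-j}$ with vertices in $5^{-j}\Z^2$. A \emph{circuit} is a cyclic ordering of all tiles of one level in which consecutive tiles share a side. A tile has type $\tS$, $\tL$ or $\tR$ according as the circuit goes straight, turns left or turns right in it. We identify each tile with $[0,1]^2$ by the orientation preserving similarity for which the circuit enters through the left side. These are its \emph{local coordinates} $\xi$.

The circuit of level $0$ runs counterclockwise from a fixed first tile. To pass to the next level we visit the $25$ subtiles of each tile in the following order:
\[
\tS:\ \begin{array}{|ccccc|}\hline
3&4&15&16&17\\2&5&14&19&18\\1&6&13&20&25\\8&7&12&21&24\\9&10&11&22&23\\\hline
\end{array}
\qquad\qquad
\tR:\ \begin{array}{|ccccc|}\hline
3&4&5&6&7\\2&17&16&15&8\\1&18&19&14&9\\22&21&20&13&10\\23&24&25&12&11\\\hline
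\end{array}
\]
For type $\tL$ we reflect the second array in its middle row.

\begin{lemma}\label{lem:disc}
Let $a(Q)$ be numbers attached to the tiles of level $j$, depending only on the type of $Q$, with $\sum_Qa(Q)=0$. Then the sum of $a$ over any initial segment of the circuit is at most $C(j+1)\max|a|$ in absolute value.
\end{lemma}

\begin{proof}
The numbers of subtiles of types $(\tS,\tL,\tR)$ are $(11,7,7)$ in a tile of type $\tS$, $(12,7,6)$ in a tile of type $\tL$, and $(12,6,7)$ in a tile of type $\tR$. The matrix with these columns fixes $(0,1,-1)$ and reverses $(2,-1,-1)$. Hence its powers are bounded on the plane of vectors with zero sum.

For a tile of level $i\le j$, consider the sum of $a$ over the tiles of level $j$ inside it. By the above, two such sums with the same $i$ differ by at most $C\max|a|$. They add up to zero, so each is bounded by $C\max|a|$. An initial segment splits into at most $25$ such blocks for each $i$.
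\end{proof}

\subsection{The curves}
Call an arc in $[0,1]^2$ \emph{admissible} for a type $X$ if it has the following properties. It is smooth and embedded, and joins the midpoint of the left side to the midpoint of the exit side. Near its endpoints it is a segment orthogonal to the boundary, and otherwise it lies in the open square. It cuts the square into two parts of equal area.

Fix admissible arcs $\gamma^X$, with $\gamma^\tS$ a segment. Placing copies of them in the $25$ subtiles gives new admissible arcs $\hat\gamma^X$.

\begin{lemma}
There is a smooth family $(\gamma^X_s)_{s\in\R}$ of admissible arcs, fixed near the boundary of the square, equal to $\gamma^X$ for $s\le\frac14$ and to $\hat\gamma^X$ for $s\ge\frac34$.
\end{lemma}

\begin{proof}
Two embedded arcs in a disc which agree near their endpoints are isotopic. So there are diffeomorphisms $\Psi_s$, equal to the identity near the boundary and for $s\le\frac14$, constant for $s\ge\frac34$, with $\Psi_1\gamma^X=\hat\gamma^X$.

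It remains to correct the areas. Straightening $\gamma^X$, we find a flow $(F_r)_{r\in\R}$, compactly supported in the open square, which moves $\gamma^X$ monotonically across as large a portion of the square as we wish. Choose it so that the image of the swept set under every $\Psi_s$ has area larger than $\frac12$. The area to the left of $\Psi_sF_r\gamma^X$ then has nonzero derivative in $r$ and takes the value $\frac12$ at a unique $r(s)$. The function $r(s)$ is smooth and vanishes outside $[\frac14,\frac34]$. Take $\gamma_s^X=\Psi_sF_{r(s)}\gamma^X$.
\end{proof}

For $\tau\in I_j:=[j-\frac14,j+1)\cap[0,\infty)$, let $\Gamma_\tau$ be the union of the copies of $\gamma^X_{\tau-j}$ in the tiles of level $j$. The definitions agree on overlaps. We obtain a smooth family of Jordan curves, each enclosing area $2$. The length $L_\tau$ is comparable to $5^j$, and its derivatives in $\tau$ are $O(5^j)$.

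Fix $\rho>0$ so small that each $\gamma^X_s$ meets the $5\rho$-neighbourhood of $\partial[0,1]^2$ only in its two end segments, and has a smooth tubular neighbourhood of width $2\rho$. Let $d$ be the signed distance from $\Gamma_\tau$, positive outside. The \emph{tube} is the set $\{|d|<\rho5^{-j}\}$. A function on the tube is \emph{typewise} if in local coordinates it is the same in all tiles of level $j$ of the same type. For instance, $d$ is typewise.

\subsection{The area coordinate}
On the tube set
\[
\phi=L_\tau d+\pi d^2 .
\]
By Steiner's formula the curve $\{\phi=y\}$ encloses area $2+y$. Moreover $|\nabla\phi|^2=L_\tau^2+4\pi\phi$, which is comparable to $25^j$, and $|\nabla^k\partial_\tau^l\phi|\le C_{k,l}5^{kj}$. Fix $\eta\in(0,\frac13)$, independent of $\tau$, so small that the \emph{core} $\{|\phi|\le3\eta\}$ lies in $\{|d|<\frac14\rho5^{-j}\}$.

At one level $m$, for $m-\frac14\le\tau\le m$, we shall also use a corrugated version of $\phi$. In a tile of type $\tS$ the level curves are the lines $\xi_2=D(y)$, where $D$ has uniformly bounded derivatives and $|D'|\ge c$. Fix nonzero functions $b\in C_c^\infty(-\eta,\eta)$ and $b_1\in C_c^\infty(0,1)$. In all tiles of type $\tS$ replace these lines by the graphs
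\begin{equation}\label{eq:corr}
\xi_2=D(y)+h\,b(y)W(\xi_1),\qquad W=\frac{\mathrm d}{\mathrm d\xi_1}\big(\mu^{-1}b_1(\xi_1)\sin\mu\xi_1\big),
\end{equation}
where $\mu\ge1$ and $|h|\le h_0$. If $h_0$ is small, then $|D'+hb'W|\ge c/2$, and the graphs are the level curves of a smooth typewise function, which we still call $\phi$. It is unchanged where $|\phi|\ge\eta$, and it satisfies $|\nabla\phi|\ge c5^m$. Its derivatives, including those in $h$, obey the previous bounds up to powers of $\mu$. Since $\int W=0$, the curve $\{\phi=y\}$ still encloses area $2+y$.

For a function $g$ on the tube define
\[
\av g(y)=\int_{\{\phi=y\}}\frac g{|\nabla\phi|}\di\ell,\qquad K(y)=\av{|\nabla\phi|^2}.
\]
The coarea formula, the divergence theorem and the area normalization give
\begin{equation}\label{eq:av}
\av1=1,\qquad\av{\dv w}=\partial_y\av{w\cdot\nabla\phi},\qquad\av{\partial_\tau\phi}=\av{\partial_h\phi}=0 .
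\end{equation}
In particular $\av{\Delta_x\phi}=K_y$. If $h=0$ or $|y|\ge\eta$, then $|\nabla\phi|^2=K$ on $\{\phi=y\}$.

Along the graph \eqref{eq:corr} we have
\[
|\nabla\phi|\di\ell=\frac{1+h^2b^2(W')^2}{|D'+hb'W|}\di\xi_1 .
\]
A fixed fraction of the tiles has type $\tS$, and $W'/\mu=-b_1\sin\mu\xi_1+O(1/\mu)$. Separating the term with $(W')^2$, we obtain
\begin{equation}\label{eq:K}
K=K^\flat+25^m\mu^2h^2b(y)^2k_*(y,h).
\end{equation}
Here $K^\flat>0$, and $K^\flat$ is $O(25^j)$ together with all its derivatives in $(y,\tau,h)$. The function $k_*$ has uniformly bounded derivatives, and $k_*\ge c>0$ when $\mu$ exceeds a fixed $\mu_0$.

\subsection{The divergence equation outside the core}
The fluid outside the core will be compressed at a rate independent of $x$. The next lemma provides the corresponding horizontal flow.

\begin{lemma}\label{lem:plateau}
There is $\chi\in C_c^\infty(\R^2)$, equal to $1$ near $Q_0$, such that for every $j$
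\[
\chi=\beta_j+\dv(Y_j+Z_j)\qquad\text{for }\tau\in I_j,
\]
where $\beta_j(x,\tau)$, $Y_j(x,\tau)$ and $Z_j(x)$ are smooth and have the following properties.
\begin{itemize}
\item[(a)] $\beta_j$ is typewise, supported in $\{|d|\le\frac34\rho5^{-j}\}$, and equal to $1$ on the core. Its integrals inside and outside $\Gamma_\tau$ both equal $2$, and $|\nabla^k\partial_\tau^l\beta_j|\le C_{k,l}5^{kj}$.
\item[(b)] $Y_j$ vanishes on the core and for $|x|_\infty\ge1+5^{-j}$, and $|\nabla^k\partial^l_\tau Y_j|\le C_{k,l}5^{(k-1)j}$.
\item[(c)] $Z_j=\sum_{i<j}Z^i$, where $Z^i$ is supported in $\{\frac1{10}5^{-i}\le|x|_\infty-1\le5^{-i}\}$ and $|\nabla^kZ^i|\le C_k5^{(k-1)i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega=\omega(5^jd)$ be a cutoff, equal to $1$ for $5^j|d|\le\frac12\rho$ and to $0$ for $5^j|d|\ge\frac34\rho$. Mollify the indicator of each tile $Q$ with an even product kernel supported in $[-\rho5^{-j},\rho5^{-j}]^2$, and call the result $\varrho_Q$. Then $\sum_Q\varrho_Q=\bar q\otimes\bar q$, where $\bar q$ is a mollification of $1_{[-1,1]}$. This sum equals $1$ on the tube and inside $\Gamma_\tau$.

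Let $1_\pm$ be the indicators of the two sides of $\Gamma_\tau$. In local coordinates $\varrho_Q(1-\omega)1_\pm$ is a smooth function that depends only on the type of $Q$ and on $s=\tau-j$. Its support is compact in the connected open set $O_s^\pm$, consisting of the points of $(-2\rho,1+2\rho)^2$ on the side $\pm$ at distance more than $\rho/4$ from the curve. Fix bumps $g^\pm$ with unit integral, supported where $\rho<\xi_1<2\rho$ and $\frac12\rho<\pm5^jd<\frac34\rho$.

A test function with zero integral on a connected open set is the divergence of a test field. Hence, in local coordinates,
\[
\varrho_Q(1-\omega)1_\pm=c_Q^\pm g^\pm+\dv Y_Q^\pm,\qquad Y_Q^\pm\in C_c^\infty(O_s^\pm),
\]
where $c_Q^\pm$ is the integral of the left side. For $s$ in a short interval one can use a fixed linear solution operator. A partition of unity in $s$ then makes $Y_Q^\pm$ smooth in $s$. There are only three types, so the bounds are uniform.

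Return to the variable $x$, and put $\beta_j=\omega+\sum_{Q,\pm}c_Q^\pm g^\pm$ and $Y'=\sum_{Q,\pm}Y_Q^\pm$. Then $\bar q\otimes\bar q=\beta_j+\dv Y'$. Integrating over each side of $\Gamma_\tau$ gives (a), and $Y'$ satisfies (b).

It remains to compare $\bar q\otimes\bar q$ with a fixed function. Let $M$ be smooth, with $M=1$ on $(-\infty,\frac12]$, $M=0$ on $[1,\infty)$ and $\int_0^1M=0$. Put $q_i(r)=M(5^i(|r|-1))$ and $\chi=q_0\otimes q_0$. If $q,\tilde q$ are even and have the same integral, and $p(r)=\int_0^r(q-\tilde q)$, then $p$ has compact support and
\[
q\otimes q-\tilde q\otimes\tilde q=\dv\big(p\otimes q,\ \tilde q\otimes p\big).
\]
For $(q,\tilde q)=(q_i,q_{i+1})$ this defines $Z^i$, and (c) holds. For $(q,\tilde q)=(q_j,\bar q)$ it gives a field which satisfies (b). We add this field to $Y'$ to obtain $Y_j$.
\end{proof}

\section{The profile}\label{sec:profile}

\subsection{Parameters and the clock}
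Given $\nu$ and an integer $N\ge10$, define $\eps$, the integers $m,m_0$, and $\mu$ by
\begin{equation}\label{eq:par}
\eps=\nu^{1/N},\qquad25^m\le\frac\eps\nu<25^{m+1},\qquad m_0=\lfloor m/2\rfloor,\qquad\eps\nu25^m\mu^2=1 .
\end{equation}
Then
\begin{equation}\label{eq:par2}
\eps^{-1}\le\mu\le5\eps^{-1},\qquad\nu25^m\le\eps,\qquad\nu125^{m_0}\le1,\qquad\eps^{-2}\le5^{1+9m_0/N}.
\end{equation}
Eventually $N$ will tend slowly to infinity as $\nu\to0$.

Let $\zeta_j(z)\in[0,1]$ be cutoffs, equal to $1$ for $|z|\le1+\frac1{j+2}$ and to $0$ for $|z|\ge1+\frac1{j+1}$, with $|\zeta_j^{(k)}|\le C_k(j+2)^{2k}$. For $0\le j<m$ let $\vartheta_j(t)\in[0,1]$ rise from $0$ to $1$ inside an interval $J_j^-$ and return to $0$ inside a later interval $J_j^+$. On these intervals we require $|\vartheta_j^{(k)}|\le C_k|J_j^\pm|^{-k}$. The intervals are as follows.
\begin{itemize}
\item For $j<m_0$, $J_j^-=(-\frac1{j+1},-\frac1{j+2})$ and $J_j^+=(r_{j+1},r_j)$. The sequence $r_j\downarrow0$, with $r_0<1$, is independent of $\nu$ and is chosen below.
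\item For $m_0\le j<m$, the $J_j^-$ are consecutive intervals of equal length which fill $(-\eps,-\frac23\eps)$. The $J_j^+$ fill $(-\frac13\eps,0)$ in the same way, in the reverse order.
\end{itemize}
We shall assume $3m\eps\le1$. Then $\vartheta_j\zeta_j=1$ on the support of $\vartheta_{j+1}\zeta_{j+1}$. Fix nonzero bumps $\vartheta_*\in C_c^\infty(-\frac23,-\frac13)$ and $\zeta_*\in C_c^\infty(-1,1)$ with values in $[0,1]$, and set
\[
\tau(z,t)=\sum_{j<m}\vartheta_j(t)\zeta_j(z),\qquad h(z,t)=h_0\vartheta_*(t/\eps)\zeta_*(z),\qquad\tilde\nu(z,t)=\nu\,\vartheta_{m_0}(t)\zeta_{m_0}(z).
\]
Thus $\tau=m$ on the support of $h$. Also $\tilde\nu=0$ where $\tau\le m_0$, and $\tilde\nu=\nu$ where $\tau\ge m_0+1$. We keep the viscous term only at the fine levels; at the coarse ones it is small enough to be put in the force. From now on $\phi$ and $K$ are evaluated at $\tau(z,t)$ and $h(z,t)$.

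\subsection{The averaged equation}
Let $\cA$ be the space of smooth functions $V(y,z)$ on $[-2,2]\times\R$ such that $\int_{-2}^2V\di y=0$ and $V(y,z)=V_\infty(z)$ for $|y|\ge2\eta$, for some function $V_\infty$. For $V\in\cA$ put
\[
B=-\int_{-2}^yV_z\di y',\qquad G=\frac14\partial_z\int_{-2}^2V^2\di y,\qquad\cN(V)=VV_z+BV_y-G .
\]
Since $B(\pm2)=0$, integration by parts shows that $\cN$ maps $\cA$ into itself. Fix an odd function $\Vin\in C_c^\infty(-2\eta,2\eta)$ with $\Vin(y)=y$ for $|y|\le\eta$. Note that $\cN(\Vin)=0$.

\begin{proposition}\label{prop:profile}
We can choose $h_0$, $\nu_0$, the sequence $r_j$, and $N=N(\nu)$ so that for every $\nu<\nu_0$ we have $\mu\ge\mu_0$ and there is a smooth function $V(y,z,t)$, with $V(\cdot,\cdot,t)\in\cA$, which solves
\begin{equation}\label{eq:profile}
V_t+\cN(V)=\partial_y(\tilde\nu KV_y)+e
\end{equation}
and has the following properties. All constants are independent of $\nu$.
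\begin{itemize}
\item[(a)] $V=\Vin$ for $t\le-\eps$ and for $|z|\ge2$. For $t\ge\nu$, all derivatives of $V$ are bounded.
\item[(b)] $V$, $e$ and $\tilde\nu K^\flat$ are bounded in $C^k_{y,z}$ for every $k$, uniformly in $t$.
\item[(c)] $\|e(\cdot,\cdot,t)\|_{C^1}\le C5^{-\tau(z,t)}$ for all $z$ and $t$.
\item[(d)] $V_y\ge\frac14$ for $|y|\le\eta$ and $-\eps\le t\le0$.
\item[(e)] For all $k,l\ge0$ and $\delta>0$,
\[
\mu\le C_\delta5^{\delta m},\qquad|\partial_z^k\partial_t^l(\tau,h,\tilde\nu/\nu)|\le C_{k,l,\delta}\,5^{\delta\tau}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In the first three steps we work on $|t|\le\eps$ with the variable $t'=t/\eps$. We write $\|\cdot\|_k$ for the supremum in time of the $C^k_{y,z}$ norm. By \eqref{eq:K} and \eqref{eq:par}, equation \eqref{eq:profile} with $e=0$ reads
\[
\partial_{t'}V-\partial_y(\kappa V_y)=\eps\mathcal R(V),\qquad\kappa=h^2b^2k_*,\qquad\mathcal R(V)=\partial_y(\tilde\nu K^\flat V_y)-\cN(V).
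\]
We have $\kappa\ge0$ and $\|\kappa\|_k\le C_kh_0^2$, uniformly in $\nu$ and $N$. We also have $\|\tilde\nu K^\flat\|_k\le C_km^{2k}\eps$, which tends to zero with $\nu$ when $N$ is fixed. These coefficients do not depend on the sequence $r_j$.

\emph{Step 1: the linear problem.} For data and a source $g$ in $\cA$, the equation $\partial_{t'}V-\partial_y(\kappa V_y)=g$ has a smooth solution in $\cA$, with
\begin{equation}\label{eq:lin}
\|V\|_k\le C_k\big(\|V|_{t'=-1}\|_{C^{2k}}+\|g\|_{2k}\big).
\end{equation}
To see this, regard $y$ as periodic and replace $\kappa$ by $\kappa+\kappa_0$ with a constant $\kappa_0>0$. The derivative $w=\partial_y^kV$ satisfies
\[
\partial_{t'}w=(\kappa+\kappa_0)w_{yy}+(k+1)\kappa_yw_y+\partial_y^kg+\text{terms linear in }\partial_y^iV,\ i\le k.
\]
The maximum principle bounds all derivatives in $y$, uniformly in $\kappa_0$. Derivatives in $z$ follow by induction, each at the cost of two derivatives in $y$. Now let $\kappa_0\to0$. The mean in $y$ is conserved, and for $|y|\ge\eta$ the limit equation is $\partial_{t'}V=g$. So the solution lies in $\cA$.

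\emph{Step 2: iteration.} Let $V^{(0)}$ solve the linear problem with $g=0$, and let $V^{(n+1)}$ solve it with $g=\eps\mathcal R(V^{(n)})$. All of them start from $\Vin$ at $t'=-1$. They equal $\Vin$ near $t'=-1$ and for $|z|\ge2$, because $\kappa$ and $\tilde\nu$ vanish there and $\cN$ is local in $z$.

By \eqref{eq:lin}, $V^{(0)}$ is bounded in every $\|\cdot\|_k$, uniformly in $\nu$ and $N$. Its equation then gives $\|V^{(0)}-\Vin\|_1\le Ch_0^2$. Fix $h_0$ so that this is at most $\frac12$. The map $\mathcal R$ is a quadratic polynomial in $V$ which loses two derivatives. So induction on $n$ gives
\[
\|V^{(n+1)}-V^{(n)}\|_k\le C_{k,n,N}\,\eps^{n+1}.
\]
Hence $V^{(N)}$ solves \eqref{eq:profile} with the error $e^{(N)}=\mathcal R(V^{(N-1)})-\mathcal R(V^{(N)})$, and
\[
\|e^{(N)}\|_k\le C_{k,N}\,\eps^N=C_{k,N}\,\nu .
\]

\emph{Step 3: choice of $N$.} Recall that $\nu\le25^{-m}$. Choose a decreasing sequence $\nu_N\to0$ such that for $\nu<\nu_N$
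\[
\|V^{(N)}-V^{(0)}\|_N\le\tfrac14,\quad\|e^{(N)}\|_N\le5^{-m},\quad\|\tilde\nu K^\flat\|_N\le1,\quad3m\eps\le1,\quad m\ge2,\quad\mu\ge\mu_0 .
\]
Put $\nu_0=\nu_{10}$, and $N(\nu)=N$ for $\nu_{N+1}\le\nu<\nu_N$. For each $k$, only finitely many values of $N$ are smaller than $k$. Hence $V^{(N)}$, $e^{(N)}$ and $\tilde\nu K^\flat$ are bounded in $\|\cdot\|_k$ uniformly in $\nu$. We set $V=\Vin$ for $t\le-\eps$ and $V=V^{(N)}$ for $-\eps\le t\le0$. This proves (a)--(d) for $t\le0$.

Since $N(\nu)\to\infty$, \eqref{eq:par2} gives $\eps^{-1}\le C_\delta5^{\delta m_0}$ for every $\delta>0$.

\emph{Step 4: positive times.} For $t\ge0$ we have $\tilde\nu=0$. Let $\sum V_nt^n$ be the formal solution of $V_t+\cN(V)=0$ with $V_0=V^{(N)}|_{t=0}$. Each $V_n$ lies in $\cA$ and is bounded in every $C^k$ uniformly in $\nu$. For $n\ge1$ it vanishes on $|z|\ge2$.

Let $\vartheta\in C_c^\infty(-1,1)$ equal $1$ near $0$. As in Borel's lemma, we can choose $t_n\downarrow0$, independent of $\nu$, so that
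\[
\tilde V=V_0+\sum_{n\ge1}V_nt^n\vartheta(t/t_n)
\]
is bounded in every $C^k_{y,z,t}$ uniformly in $\nu$. Its error $\tilde e=\tilde V_t+\cN(\tilde V)$ satisfies $\|\tilde e(t)\|_{C^k}\le C_{k,n}t^n$ for all $k$ and $n$. For $t\ge0$ we set
\[
V=\tilde V+\vartheta(t/\nu)\big(V^{(N)}-\tilde V\big).
\]
This joins smoothly with the previous definition. On $[0,\nu]$, in every $C^k$, we have $V^{(N)}-\tilde V=O(t)$ and $\partial_t(V^{(N)}-\tilde V)=e^{(N)}+O(t)$. Therefore $\|e\|_{C^k}\le C_k(\|e^{(N)}\|_k+\nu)$ on this interval. For $t\ge\nu$ we have $e=\tilde e$.

Finally, let $\hat r_j$ be the supremum of the $r\le1$ such that $\|\tilde e(t)\|_{C^1}\le5^{-j}$ for all $t\in[0,r]$ and all $\nu$. Put $r_j=\hat r_j/(j+2)$. If $r_{j+1}\le t\le r_j$, then $\tau\le j+1$, and if $t\ge r_0$, then $\tau=0$. This gives (c). The sequence $\hat r_j$ is nonincreasing and $\hat r_j\ge c_n5^{-j/n}$ for every $n$. Hence
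\[
r_j-r_{j+1}\ge\frac{\hat r_j}{(j+3)^2}\ge c_\delta5^{-\delta j}.
\]
The intervals $J_j^\pm$ with $j\ge m_0$ have length at least $\eps^2$, and $\vartheta_j\zeta_j$ is nonconstant only where $\tau\ge j$. Together with the bound on $\eps^{-1}$ in Step 3, this proves (e).
\end{proof}

\section{Anomalous dissipation}\label{sec:AD}

We write $g=\cO(5^{a\tau})$ if, for all $i,k\ge0$, $l\in\{0,1\}$ and $\delta>0$,
\[
|\nabla^i\partial_z^k\partial_t^lg|\le C_{i,k,\delta}\,5^{(a+i+\delta)\tau},
\]
with constants independent of $\nu$ and of the level. By Proposition \ref{prop:profile}(e), $\phi$ and $\phi_t$ are $\cO(1)$ on the tube.

By \eqref{eq:profile} and Proposition \ref{prop:profile}(b), $V_t$ is bounded in every $C^k_{y,z}$, apart from a term of size $\eps^{-1}$ supported where $\tau=m$ and $|y|<\eta$. Hence $V$ and its derivatives in $y$ and $z$, evaluated at $y=\phi$, are $\cO(1)$. Moreover
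\begin{equation}\label{eq:Vinf}
V_\infty\text{ and }\partial_tV_\infty\text{ are bounded in every }C^k_z,\text{ uniformly in }t\text{ and }\nu .
\end{equation}
Below, functions of $y$ are evaluated at $y=\phi$ when needed. We define the vertical velocity by
\[
\theta=V_\infty\chi+\theta',\qquad\theta'=\begin{cases}V(\phi,z,t)-V_\infty(z,t)&\text{on the core,}\\0&\text{elsewhere.}\end{cases}
\]
This is a smooth function, and $\theta=V(\phi,z,t)$ on the core.

\subsection{The horizontal velocity}

\begin{lemma}\label{lem:tang}
On the set where $\tau\in I_j$, let $g=\cO(1)$ be smooth, typewise and supported in $\{|d|\le\frac34\rho5^{-j}\}$. Assume that $\av g=0$. Then there is a smooth $\psi=\cO(5^{-2\tau})$, supported in the same set, such that
\[
\dv(\psi\nabla^\perp\phi)=\nabla^\perp\phi\cdot\nabla\psi=g .
\]
\end{lemma}

\begin{proof}
Integrate $g/|\nabla\phi|$ along each level curve, starting from the entrance side of the first tile. Since $\av g=0$, this defines a smooth solution $\psi$.

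To estimate it, use in each tile $Q$ the coordinates $(\sigma,y)$. Here $y=\phi$, and $\sigma\in[0,1]$ is the normalized arclength of the nearest point of $\Gamma_\tau\cap Q$; in a corrugated tile $\sigma=\xi_1$. Then $\mathrm dx=J\di\sigma\di y$, and on $Q$
\[
\psi=\sum_{Q'\text{ before }Q}A_{Q'}(y,z,t)+\int_0^\sigma gJ\di\sigma',\qquad A_{Q'}=\int_0^1gJ\di\sigma'\quad\text{computed in }Q'.
\]
The function $gJ$ is typewise. Its derivatives in $(\sigma,y,z,t)$, of order at most one in $t$, are bounded by $C5^{(\delta-2)j}$. Each derivative of $A_{Q'}$ depends only on the type of $Q'$, and these derivatives sum to zero because $\sum A_{Q'}=\av g=0$. By Lemma \ref{lem:disc}, the corresponding derivative of the partial sum is at most $C(j+1)5^{(\delta-2)j}$. Since $\sigma$ and $\phi$ are $\cO(1)$ in $Q$, the claim follows.
\end{proof}

Let $(\pi_j)$ be a smooth partition of unity on $[0,\infty)$, with uniformly bounded derivatives, such that $\pi_j$ is supported in $I_j$ and equals $1$ near $j$. Put
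\[
\bar v_j=-\partial_zV_\infty\,Z_j .
\]

\begin{proposition}\label{prop:v}
There is a smooth field $v$ with $\dv v+\partial_z\theta=0$ such that
\begin{equation}\label{eq:theta}
\theta_t+v\cdot\nabla\theta+\theta\theta_z=\tilde\nu\Delta_x\theta+G+e\qquad\text{on the core.}
\end{equation}
On the support of $\pi_j(\tau)$ we have $v-\bar v_j=\cO(5^{-\tau})$, and this difference vanishes for $|x|_\infty\ge1+5^{1-j}$. Moreover $v=0$ for $|z|\ge2$ and for $t\le-1$.
\end{proposition}

\begin{proof}
Fix $j$ and work where $\tau\in I_j$. The corrugation occurs only for $j=m$. On the tube define
\[
a_0=-\phi_t-V\phi_z+\tilde\nu\Big[\Delta_x\phi-K_y+\big(|\nabla\phi|^2-K\big)\frac{V_{yy}}{V_y}\Big].
\]
The factor $|\nabla\phi|^2-K$ is supported in the support of $h\,b(\phi)$, where $V_y\ge\frac14$. The last product is understood to be zero elsewhere. Since $\nu25^j\le1$, the function $a_0$ is smooth, typewise and $\cO(1)$. By \eqref{eq:av}, $\av{a_0}=0$.

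Next set
\[
g_0=\partial_z\theta'+\partial_zV_\infty\,\beta_j,\qquad\tilde B(y)=-\int_{-\infty}^y\av{g_0}\di y' ,
\]
with $\av{g_0}$ extended by zero. By \eqref{eq:av}, $\av{g_0}=V_z-\partial_zV_\infty+\partial_zV_\infty\av{\beta_j}$. By Lemma \ref{lem:plateau}(a), $\int_{-\infty}^y\av{\beta_j}=2+y$ for $|y|\le3\eta$, so $\tilde B=B$ there. The same lemma gives $\int\av{g_0}=\int_{-2}^2V_z=0$. So $\tilde B(\phi)$ is supported in $\{|d|\le\frac34\rho5^{-j}\}$.

With the cutoff $\omega$ from the proof of Lemma \ref{lem:plateau}, define
\[
w=\big(\tilde B(\phi)+\omega a_0\big)\frac{\nabla\phi}{|\nabla\phi|^2}=\cO(5^{-\tau}).
\]
The cutoff is constant on level curves, so \eqref{eq:av} gives $\av{\dv w}=\tilde B_y=-\av{g_0}$. Apply Lemma \ref{lem:tang} to $g=-g_0-\dv w$, and put
\[
v_j=w+\psi\nabla^\perp\phi-\partial_zV_\infty\,(Y_j+Z_j).
\]
Then $\dv v_j=-g_0-\partial_zV_\infty(\chi-\beta_j)=-\partial_z\theta$. On the core, $v_j\cdot\nabla\phi=B+a_0$.

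Both identities are preserved by convex combinations whose weights depend only on $(z,t)$. So they hold for $v=\sum_j\pi_j(\tau)v_j$. The bounds and the support of $v-\bar v_j$ follow from Lemmas \ref{lem:plateau} and \ref{lem:tang}. For $|z|\ge2$ and for $t\le-1$ we have $a_0=g_0=V_\infty=0$, so $v=0$.

Finally, on the core $\Delta_x\theta=V_{yy}|\nabla\phi|^2+V_y\Delta_x\phi$, and therefore
\begin{align*}
\theta_t+v\cdot\nabla\theta+\theta\theta_z
&=V_t+VV_z+V_y\,(\phi_t+V\phi_z+B+a_0)\\
&=V_t+VV_z+BV_y+\tilde\nu\Delta_x\theta-\partial_y(\tilde\nu KV_y).
\end{align*}
By \eqref{eq:profile} this is \eqref{eq:theta}.
\end{proof}

\subsection{Bounds on the force}

\begin{proposition}\label{prop:force}
Let $f$ be the force \eqref{eq:f} of $u=(v,\theta)$. For every $\alpha\in(0,1)$ we have $\|f(\cdot,t)\|_{C^\alpha(\R^3)}\le C_\alpha$, uniformly in $t$ and $\nu$.
\end{proposition}

\begin{proof}
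For $j\le m$ let $\bar f_j$ be the expression \eqref{eq:f} computed for $(\bar v_j,V_\infty\chi)$. By Lemma \ref{lem:plateau}(c), the supports of $Z^i$ and $Z^{i'}$ are disjoint if $|i-i'|\ge2$. Also $\nu25^j\le1$. Hence $Z_j$, $Z_j\cdot\nabla Z_j$ and $\nu\Delta_xZ_j$ are bounded in the Lipschitz norm. Together with \eqref{eq:Vinf} this gives
\[
\|\bar f_j(\cdot,t)\|_{C^1(\R^3)}\le C,\qquad|\bar f_{j+1}-\bar f_j|\le C5^{-j}.
\]
Since $|\tau_z|\le C5^{\tau/2}$, the function $\sum_j\pi_j(\tau)\bar f_j$ is bounded in $C^1(\R^3)$.

We claim that on the support of $\pi_j(\tau)$, for every $\delta>0$,
\begin{equation}\label{eq:claim}
|f-\bar f_j|\le C_\delta5^{(\delta-1)j},\qquad|\nabla_{x,z}(f-\bar f_j)|\le C_\delta5^{\delta j}.
\end{equation}
Write $v'=v-\bar v_j$. On the support of $v'$ we have $\bar v_j=\cO(5^{-\tau})$, by Lemma \ref{lem:plateau}(c). On the support of $\theta'$ we have $\bar v_j=0$. So the horizontal part of $f-\bar f_j$ is
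\[
v'_t+v'\cdot\nabla v+\bar v_j\cdot\nabla v'+\theta v'_z-\nu\Delta v',
\]
and each term satisfies \eqref{eq:claim}.

For the vertical part, equation \eqref{eq:profile} for $|y|\ge2\eta$ reads $\partial_tV_\infty+V_\infty\partial_zV_\infty=G+e_\infty$. Subtracting it from \eqref{eq:theta}, we find that the vertical part of $f-\bar f_j$ is
\[
(e-e_\infty)+(\tilde\nu-\nu)\Delta_x\theta'-\nu\theta'_{zz}+V_\infty\,v'\cdot\nabla\chi .
\]
The first three terms are supported in the core. The first satisfies \eqref{eq:claim} by Proposition \ref{prop:profile}(c). The second vanishes unless $\tau<m_0+1$, and then $\nu25^j\le C5^{-j}$ by \eqref{eq:par2}. The last two are $\cO(5^{-\tau})$. This proves the claim.

By interpolation, $\|\pi_j(\tau)(f-\bar f_j)\|_{C^\alpha}\le C5^{(\alpha-1+\delta)j}$ for every $\delta>0$. Taking $\delta<1-\alpha$ and summing over $j$ completes the proof.
\end{proof}

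\subsection{Proof of Theorem \ref{thm:1}}
The field $u=(v,\theta)$ is smooth, divergence free and uniformly bounded, and its support in $x$ lies in a fixed compact set. We first compute its dissipation. By the coarea formula, \eqref{eq:K}, \eqref{eq:par} and Proposition \ref{prop:profile}(d),
\begin{align*}
\nu\int_{-\eps}^0\int_{-1}^1\int_{\R^2}|\nabla\theta|^2\di x\di z\di t
&\ge\nu\int_{-\eps}^0\int_{-1}^1\int_{-\eta}^\eta KV_y^2\di y\di z\di t\\
&\ge\frac{h_0^2}{16}\int_{-1}^0\int_{-1}^1\int_{-\eta}^\eta\vartheta_*(t')^2\zeta_*(z)^2b(y)^2k_*\di y\di z\di t'\ \ge\ c>0 .
\end{align*}

Next we close the flow in $z$. For $|z|\ge2$ we have $u=(0,\theta_0(x))$, where $\theta_0$ is $\Vin(\phi)$ at $\tau=0$. This is a fixed test function, and $\int\theta_0\di x=\int\Vin\di y=0$. So $\theta_0=\dv W_0$ for some $W_0\in C_c^\infty(\R^2;\R^2)$. Let $\zeta\in C_c^\infty(-4,4)$ equal $1$ on $[-3,3]$. For $|z|\ge2$ replace $u$ by the divergence free field $(-\zeta'(z)W_0,\ \zeta(z)\theta_0)$.

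Finally we close the flow in time. For $|t|\ge1$ we have $\tau=0$, and by Proposition \ref{prop:profile}(a) all derivatives of $u$ are bounded uniformly in $\nu$. Multiply $u$ by a function in $C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

Both modifications change the force only by terms that are uniformly smooth, so Proposition \ref{prop:force} still holds. The solutions are now supported in a fixed compact subset of $\R^3\times\R$. The rescaling
\begin{equation}\label{eq:scale}
u\longmapsto\frac r{T_0}\,u\Big(\frac\cdot r,\frac\cdot{T_0}\Big)
\end{equation}
multiplies the viscosity by $r^2/T_0$, the amplitude of the force by $r/T_0^2$, and the total dissipation by $r^5/T_0^2$. A fixed rescaling and a translation in time bring the support into $B_1\times(0,1)$. \qed

\section{Perturbation of smooth flows}

We prove Theorem \ref{thm:2}(i); here $x$ denotes a point of $\Omega$. We first make $U$ constant near one trajectory by cutting off a vector potential, much as in \cite{CCN}. Then we insert the solutions of Theorem \ref{thm:1}.

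Let $X(t)$ be the trajectory of $U$ through a point $(x_0,t_0)\in O$, and write $y=x-X(t)$. Choose $r_0,T_0>0$ so that the compact set $\{|y|\le2r_0,\ |t-t_0|\le2T_0\}$ lies in $O$. On this set
\[
A=\int_0^1\sigma\big(U(X+\sigma y,t)-\dot X\big)\times y\di\sigma
\]
satisfies $\curl A=U-\dot X$ and vanishes to second order at $y=0$.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Let $\vartheta\in C_c^\infty(t_0-2T_0,t_0+2T_0)$ equal $1$ on $[t_0,t_0+T_0]$. For $r<r_0$ put
\[
w=-\vartheta(t)\curl\big(\zeta(y/r)A\big).
\]
Then $U+w=\dot X$ for $|y|\le r$ and $t_0\le t\le t_0+T_0$. For $|y|\le2r$, both $w$ and $U-\dot X$ have the form $rH(y/r,t)$, with $H$ bounded in every $C^k$ uniformly in $r$. The same is therefore true of
\[
g_r=(\partial_t+\dot X\cdot\nabla)w+(U-\dot X)\cdot\nabla w+w\cdot\nabla U+w\cdot\nabla w .
\]
Hence $\|g_r\|_{C([0,T];C^\alpha)}\le Cr^{1-\alpha}$.

Let $(u_*,f_*)$ be the solution of Theorem \ref{thm:1} with viscosity $\nu T_0/r^2$, and set
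\[
u^\nu=U+w+\frac r{T_0}\,u_*\Big(\frac yr,\frac{t-t_0}{T_0}\Big).
\]
On the support of the last term, $U+w$ is the uniform translation $\dot X$. Hence $(u^\nu,P)$ solves \eqref{NS} with force $F-\nu\Delta U+g^\nu$, where
\[
g^\nu=g_r-\nu\Delta w+\frac r{T_0^2}\,f_*\Big(\frac yr,\frac{t-t_0}{T_0}\Big).
\]
This family satisfies \eqref{eq:force}, and $\|g^\nu\|_{C([0,T];C^\alpha)}\le Cr^{1-\alpha}+C(r)\nu$. Choose first $r$ and then $\nu$ small. By \eqref{eq:scale}, the dissipation in $O$ is at least $cr^5/T_0^2$. \qed

\appendix

\section{Absence of anomalous dissipation above the Lipschitz threshold}\label{app}

We prove Theorem \ref{thm:2}(ii). Let $\bar u$ be the maximal smooth solution of the Euler equations with force $f^\nu$ and initial datum $U(\cdot,0)$. It exists as long as its $C^\alpha$ norm stays bounded \cite{MB}. The difference $w=\bar u-U$ solves
\begin{gather*}
\partial_tw+\bar u\cdot\nabla w=-w\cdot\nabla U-\nabla q+f^\nu-F,\\
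-\Delta q=\tr\big(\nabla w(\nabla w+2\nabla U)\big)-\dv(f^\nu-F).
\end{gather*}
Schauder estimates and the transport estimate in $C^\alpha$, $1<\alpha<2$, give
\[
\|w(t)\|_{C^\alpha}\le C\int_0^t\big(\|w\|_{C^\alpha}+\|w\|_{C^\alpha}^2+\delta\big)\di s,
\]
where $C$ depends only on $U$ and $\alpha$. If $\delta$ is small, then $\|w\|_{C^\alpha}\le1$ on $[0,T]$. So $\bar u$ exists on $[0,T]$ and is Lipschitz uniformly in $\nu$.

Now subtract the equations of $u^\nu$ and $\bar u$, which have the same force, and test with $u^\nu-\bar u$. As in \cite[Appendix A]{BDL}, this gives
\[
\frac{\mathrm d}{\mathrm dt}\|u^\nu-\bar u\|_{L^2}^2+\nu\|\nabla u^\nu\|_{L^2}^2\le2\|\nabla\bar u\|_{L^\infty}\|u^\nu-\bar u\|_{L^2}^2+\nu\|\nabla\bar u\|_{L^2}^2 .
\]
Gr\"onwall's lemma yields $\nu\int_0^T\|\nabla u^\nu\|_{L^2}^2\di t\le C\nu$. \qed

\end{document}
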